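# Word-Size Memory and a Single Work Tape Both Restrict Learning in the Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two open problems on identifying automatic classes of languages from positive data. Throughout, $n$ is the length of the longest word seen so far. Jain, Luo and Stephan asked whether an automatic learner ever needs more than $n+O(1)$ symbols of long-term memory. We show that it does. We exhibit a class that has an automatic learner with memory $O(n^2)$, while every learner for it needs memory $\Omega(n^2)$, even a non-computable one that may consult its previous hypothesis for free. Case, Jain, Seah and Stephan proved that two additional work tapes let a linear-time learner identify every identifiable automatic class, and they left the case of one tape open. We show that one tape fails by an exponential margin: for the class of all sets $\{0,1\}^n$ and $\{0,1\}^n\setminus\{x\}$, it needs time or base-tape space $\Omega(2^{n/5})$ per round. Both proofs build on a communication argument that Flammarion et al. recently developed for language generation in the limit.

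**Keywords:** Identification in the Limit, Automatic Families, Memory Limitations, Communication Complexity

## 1. Introduction

A learner that receives only positive examples cannot count on seeing any example twice. It has to decide at once what to keep, and it has to put that information where it can be found again. How much storage, and what kind, does learning require when each example must be processed about as fast as it is read?

**Identification with Limited Memory.** In the model of Gold (1967), a learner reads an arbitrary enumeration of a language and must converge to a correct description of it. Angluin (1980) characterized the indexed families for which this is possible. Freivalds, Kinber and Smith (1995) and Kinber and Stephan (1995) studied learners whose long-term memory is bounded. Kleinberg et al. (2026) recently brought related restrictions to language generation.

**Automatic Learners.** Jain, Luo and Stephan (2012) introduced a finite-state version of this theory. Both the class and the learner's update rule are described by synchronous finite automata. An update can lengthen the memory by a constant, so over many rounds the memory can become much longer than any example. They showed that this freedom is unnecessary when every word is presented infinitely often. In that case every identifiable automatic class has an automatic learner with *word-size* memory $n+O(1)$. For ordinary presentations they asked whether every automatic learner can be replaced by one with word-size memory. They also asked whether this holds at least for learners whose memory is bounded by the size of their hypothesis.

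**Learners with Work Tapes.** Case, Jain, Seah and Stephan (2013) kept a word-size base tape and added unbounded storage devices, which the learner may operate for $O(n)$ steps per round. Two work tapes, two stacks or one queue suffice for every identifiable automatic class, and one stack does not. For one work tape their results were partial. The tape adds some power, and with super-linear time it handles all identifiable automatic classes of infinite languages. They left open whether one tape suffices in general.

**Communication in the Limit.** Our starting point is the space lower bound of Flammarion, Pabbaraju, Papazov, Stouras and Svensson (2026) for generating regular languages with a bounded number of states. They encode an instance of the Index problem by large blocks of padded words. Alice presents the blocks determined by her input. Bob then completes her prefix to an enumeration of a legal target, chosen so that the limiting hypothesis reveals the coordinate he wants. Nobody needs to know when the learner converges. Their paper does not consider automatic learners or work tapes.

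**Overview and Contributions.** We answer the word-size question and the one-tape question in the negative.

For the first, we give padded blocks a second use. They still force a learner to store an entire Index input. They also give an automatic learner exponentially many chances to see each coordinate, so it can afford to ignore the stream while it moves data into storage.

For the second, storage is unlimited, and one message from Alice to Bob proves nothing. We therefore divide the *tape* between the players. Each player supplies the examples while the head is on his or her side. The main step shows that they can keep the head moving outward forever, using only a finite supply of words.

**Roadmap.** Section 2 gives the models and states the results. Section 3 constructs the automatic learner. Section 4 proves both lower bounds. Section 5 lists what remains open.

## 2. Memory Framework and Main Results

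The *convolution* $\operatorname{conv}(x_1,\dots,x_k)$ writes its arguments on parallel tracks, aligned on the left, and pads the shorter ones. A relation is *automatic* if the convolutions of its tuples form a regular language. A function is automatic if its graph is. Automatic relations are closed under first-order definitions (Khoussainov and Nerode, 1995).

A family $(L_\alpha)_{\alpha\in J}$ is *automatic* if $J$ is regular and the relation $x\in L_\alpha$ is automatic. Its languages form an *automatic class*. A *text* for $L$ is an infinite sequence of words of $L$ and pause symbols in which every word of $L$ occurs. Our learner tolerates pauses, and our lower bounds do not use them.

**Definition 1 (Learner).** A learner starts with a fixed memory, which is a word over a finite alphabet. In each round it maps its memory and the current datum to a new memory and a hypothesis. Hypotheses are indices in a fixed family of languages, the *hypothesis space*. The learner *identifies* a class if, on every text for every member $L$, its hypotheses converge to a single index of $L$.

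The learner is *automatic* if its update map and hypothesis space are automatic. Its memory is *word-size* if its length is at most $n+O(1)$. Its memory is *hypothesis-size* if it is longer than the current hypothesis by at most a constant. The learner is *iterative* if its memory equals its hypothesis.

This is the convention of Case et al. (2013). Jain et al. (2012) also pass the previous hypothesis to the update map, without charging it to the memory. We call such a learner *hypothesis-aware*. The difference matters because a hypothesis can itself store data. Our first theorem holds under both conventions.

**Definition 2 (Tape Learner).** A tape learner is a deterministic Turing machine with a *base tape* and a fixed number of *work tapes*, each one-way infinite and with one head. In each round it receives the datum on the base tape, alongside its memory, and leaves its new memory and hypothesis there. The work tapes are unbounded and keep their contents and head positions between rounds. The learner has *budget* $f$ if, as long as all words read have length at most $n$, each round takes at most $f(n)$ steps and the base tape holds at most $f(n)$ symbols.

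The linear-time learners of Case et al. (2013) have budget $O(n)$.

**Theorem 3 (Word-Size Memory Is Restrictive).** There is an automatic class $\mathcal I$ with the following properties.

1. An automatic learner identifies $\mathcal I$ with memory of length $O(n^2)$.
2. Every learner that identifies $\mathcal I$ needs memory of length $\Omega(n^2)$. This includes non-computable, hypothesis-aware learners with arbitrary hypothesis spaces.

The same construction answers the hypothesis-size question under the convention of Definition 1.

**Corollary 4 (Hypothesis Size versus Word Size).** There is an automatic class $\mathcal I_{\rm fin}$ that has an automatic iterative learner. It also has an automatic learner with hypothesis-size memory over a one-to-one indexing. Yet every learner for it that is not hypothesis-aware needs memory of length $\Omega(n^2)$.

For the second problem, let
$$\mathcal S=\big\{\{0,1\}^n : n\ge1\big\}\ \cup\ \big\{\{0,1\}^n\setminus\{x\} : n\ge 1,\ x\in\{0,1\}^n\big\}.$$
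This class is automatic: use the index $2^n$, a word of $n$ letters $2$, for $\{0,1\}^n$, and the index $x$ for $\{0,1\}^{|x|}\setminus\{x\}$. It is identifiable, since a learner can conjecture that the least unseen word is missing, and conjecture the full set once no such word remains. By Case et al. (2013), two work tapes therefore suffice with budget $O(n)$.

**Theorem 5 (One Work Tape Is Not Enough).** Every tape learner with one work tape that identifies $\mathcal S$ has budget $f(n)=\Omega(2^{n/5})$.

With budget $2^{O(n)}$, a table of all words seen fits on the base tape. So the optimal budget for $\mathcal S$ is $2^{\Theta(n)}$ with one work tape and linear with two. Theorem 5 also shows that the positive one-tape result of Case et al. cannot be extended to classes containing finite languages.

Classical separations of one tape from two tapes or a queue (Rabin, 1963; Li and Vitányi, 1988) exploit a deadline for the answer. A learner has no such deadline. Moreover, a finite target eventually runs out of new words, after which the learner might hope to compute undisturbed. We show that repetitions keep it just as busy, because it cannot recognize them as repetitions from the part of the tape near its head.

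## 3. Upper Bounds

This section defines $\mathcal I$ and proves the positive parts of Theorem 3 and Corollary 4.

### 3.1 The class and the main obstacle

For a length $n\ge1$, let $e_j\in\{0,1\}^n$ have a single $1$, in position $j$. We call the words $e_j$ *queries*. An *entry* of length $n$ is a word
$$\langle j,w,u\rangle=\operatorname{conv}(e_j,w,u),\qquad 1\le j\le n,\quad w,u\in\{0,1\}^n .$$
Here $j$ is a key, $w$ is a value and $u$ is padding. Queries and entries use disjoint alphabets. Let $E$ be the set of all entries of all lengths. As in Flammarion et al. (2026), we group words that differ only in their padding into a block
$$D(j,w)=\{\langle j,w,u\rangle : u\in\{0,1\}^n\}.$$

For $v\in\{0,1\}^n$ and $1\le i\le n$, put
$$K_{i,v}=\{e_i\}\ \cup\ \{x\in E:|x|<n\}\ \cup\ \{\langle j,w,u\rangle\text{ of length } n : j\ne i\text{ or }w=v\}.$$
Let $\mathcal I_{\rm fin}$ consist of all the languages $K_{i,v}$, and let $\mathcal I=\mathcal I_{\rm fin}\cup\{E\}$. We index $K_{i,v}$ by $\operatorname{conv}(e_i,v)$ and $E$ by the empty word. This indexing is one-to-one. It is automatic because membership involves only comparing lengths and testing aligned tracks for equality.

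The query may arrive last, so a learner should keep one value for every key. The obstacle is that an automatic function moves only a constant number of symbols across any position in one round. Moving a value out of the first $n$ positions takes about $n$ rounds, and more entries arrive in the meantime.

Our learner discards those entries. It stores at most one value per key, so it is busy for only quadratically many rounds. A block has $2^n$ words, so it cannot pass entirely unnoticed.

### 3.2 The final learner

The *record* of $(j,w)$ is $\operatorname{conv}(e_j,w)$ with its first letter marked. The memory consists of a mode and three tracks:

- a query track $q\in\{0,1\}^n$;
- a flag track $\varphi\in\{0,1\}^n$;
- an archive $a$, made of record letters and a blank letter $\square$.

Initially the tracks are empty and the mode is *collect*. Nothing happens before the first word arrives.

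> **Collect mode.** If the datum is a word longer than $q$, let $n$ be its length and reset $q=\varphi=0^n$ and $a=\square^n$. Treat words shorter than $q$ as pauses. If the datum is a query, copy it to $q$. Then apply the first applicable rule, if there is one.
>
> 1. *Shift.* If $a$ does not begin with $\square^n$, replace $a$ by $\square a$.
> 2. *Switch.* If $q=e_i$ and $\varphi_i=1$ for some $i$, enter search mode.
> 3. *Store.* If the datum is $\langle j,w,u\rangle$ and $\varphi_j=0$, set $\varphi_j=1$ and overwrite the first $n$ letters of $a$ with the record of $(j,w)$.
>
> **Search mode.** Ignore the datum, and let $q=e_i$. If $a$ begins with the record of some pair $(i,w)$, replace the whole memory by $\operatorname{conv}(e_i,w)$ and enter final mode. Otherwise delete the first letter of $a$.
>
> **Final mode.** Leave the memory unchanged.
>
> The hypothesis is the memory in final mode, and the index of $E$ in the other modes.

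**Proposition 6 (Quadratic Memory Suffices).** This learner is automatic and identifies $\mathcal I$ with memory of length $O(n^2)$. On every text for $K_{i,v}$, its memory converges to $\operatorname{conv}(e_i,v)$.

*Proof.* The length of $q$ marks position $n$. Every test is therefore a finite-state comparison of aligned tracks. Every action copies or overwrites aligned letters, erases a suffix, or shifts one track by one position. Hence the update is automatic. On malformed inputs we leave the memory unchanged.

After a Store, exactly $n$ Shift rounds restore the prefix $\square^n$, unless a reset intervenes. So a Store never overwrites a record. Each Store sets a new flag, so there are at most $n$ Stores between resets, and $|a|\le n^2+n$.

A text for $E$ contains no query. On such a text the learner stays in collect mode and always outputs the index of $E$.

Now take a text for $K_{i,v}$ with $|v|=n$. Its only query has length $n$, so the learner is still in collect mode when the first word of length $n$ arrives. That word causes the last reset.

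Suppose that $\varphi_i$ is never set afterwards. Then Switch never applies, and there are at most $n-1$ further Stores. So there are at most $n(n-1)<2^n$ further Shift rounds. The $2^n$ words of $D(i,v)$ arrive in distinct rounds, so one of them arrives in a round without a Shift. That word sets $\varphi_i$, a contradiction.

Thus the archive receives a record with key $i$. Its value is $v$, because the target has no other value for this key at length $n$. Once the query has also arrived, the learner finishes any pending Shifts and switches to search mode. Marks occur only at the beginnings of records, so the search stops exactly at the record of $(i,v)$. ∎

For the positive part of Corollary 4, run the same learner on $\mathcal I_{\rm fin}$ and change only its outputs.

To make it iterative, output the memory in every round. Let a final memory $\operatorname{conv}(e_i,v)$ denote $K_{i,v}$, and let every other word denote one fixed member of $\mathcal I_{\rm fin}$. This is an automatic hypothesis space.

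To keep the one-to-one indexing instead, output $\operatorname{conv}(10^{r-1},0^r)$ before final mode, where $r\ge 1$ is the length of the memory (take $r=1$ for the empty memory). The memory is then hypothesis-size.

## 4. Lower Bounds

Both proofs complete partial presentations to texts for different targets, and then compare the limiting hypotheses.

### 4.1 Quadratic memory is necessary

We first prevent the learner from storing data in its hypothesis. This is the purpose of the language $E$.

**Lemma 7 (Locking Sequences; Blum and Blum, 1975).** If a learner identifies $E$, there is a finite sequence $\sigma_0$ of words of $E$ such that no continuation by words of $E$ changes the hypothesis.

**Proposition 8 (Quadratic Memory Is Necessary).** For all sufficiently large $n$, a hypothesis-aware learner for $\mathcal I$ reaches at least $2^{n^2}$ different memories on words of length at most $n$. The same holds for a learner for $\mathcal I_{\rm fin}$ that is not hypothesis-aware.

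*Proof.* In the first case take $\sigma_0$ from Lemma 7. In the second case let $\sigma_0$ be empty. Let $n$ exceed the length of every word in $\sigma_0$.

Alice holds $\mathbf v=(v_1,\dots,v_n)$ with each $v_j\in\{0,1\}^n$. She presents $\sigma_0$ and then the blocks $D(1,v_1),\dots,D(n,v_n)$. All these words lie in $E$. So in the first case the resulting hypothesis does not depend on $\mathbf v$, and in the second case it is irrelevant to later rounds.

Bob holds a key $i$. He continues with a fixed text for
$$\{e_i\}\ \cup\ \{x\in E:|x|<n\}\ \cup\ \{\langle j,w,u\rangle\text{ of length }n: j\ne i\}.$$
The combined sequence is a text for $K_{i,v_i}$.

Suppose that two inputs with $v_i\ne v_i'$ lead to the same memory after Alice's part. Then the learner outputs the same hypotheses throughout Bob's part on both texts, although the targets differ. This is impossible, so all $2^{n^2}$ inputs lead to different memories. ∎

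Over a fixed alphabet, one of these memories has length $\Omega(n^2)$. This completes the proofs of Theorem 3 and Corollary 4.

### 4.2 What one tape can certify

We turn to Theorem 5. Fix $n$, and write $U=\{0,1\}^n$ and $N=2^n$. The communication problem behind the proof is unique disjointness, which we state in terms of complements.

**Lemma 9 (Kaibel and Weltge, 2015).** Let $\mathcal F$ be a set of pairs $(A,B)$ with $A\cup B=U$. If $|\mathcal F|>2^N$, then $\mathcal F$ contains pairs $(A,B)$ and $(A',B')$ such that $A\cup B'$ omits exactly one element of $U$.

There are $3^N$ pairs with $A\cup B=U$. Our goal is to produce, for most of them, an infinite computation in which Alice's and Bob's parts of the tape exchange far fewer than $N$ bits.

**A normal form.** For an integer $b\ge8$, a *$b$-machine* has at most $2^b$ states and a tape alphabet of size at most $2^b$. Its cells $0,1,2,\dots$ are initially blank, and its head starts on cell $0$. In each round it reads a datum from $U$ and the scanned cell. It then changes state, rewrites that cell, and moves by at most one cell, never to the left of cell $0$. Its hypothesis is a function of its state. The transition rule may be arbitrary.

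The machine is *correct* if, on every text for $U$ or for a set $U\setminus\{x\}$, all but finitely many hypotheses denote the target.

**Lemma 10 (Normal Form).** A tape learner for $\mathcal S$ with one work tape and budget $f$ yields, for each $n$, a correct $b$-machine with $b=O(f(n))$.

Fix a correct $b$-machine for the rest of the section. A *run* is its computation on a finite or infinite sequence of data. A datum is *read at* the cell scanned in its round. A *configuration* consists of the state, the tape contents and the head position.

**Lemma 11 (Nothing Can Be Forgotten).** Two finite runs that end in the same configuration have read the same set of words.

*Proof.* Suppose that the first run has read $x$ and the second has not. Continue both with the same text for $U\setminus\{x\}$. We obtain texts for $U$ and for $U\setminus\{x\}$ on which the hypotheses eventually coincide. This contradicts correctness. ∎

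**Crossing sequences.** Boundary $a\ge1$ lies between cells $a-1$ and $a$. Its *crossing sequence* lists the states entered in the rounds in which the head crosses it. We write $c_a$ for the length of this list. We use the classical pasting property (Rabin, 1963; Hennie, 1965).

**Lemma 12 (Pasting).** Let $\rho$ and $\rho'$ be both finite or both infinite runs. Suppose that $\rho$ has at boundary $a$ the same finite crossing sequence as $\rho'$ has at boundary $a'$. Then some run performs on the cells below $a$ exactly the rounds that $\rho$ performs there, and performs on the remaining cells exactly the rounds that $\rho'$ performs on the cells from $a'$ on, translated by $a-a'$.

By applying the lemma at one boundary after another, we can paste at several boundaries.

**Signatures.** Cut a finite run at one, two or three boundaries. This divides the tape into $r\le4$ segments. Designate one bounded segment as the *window*. The *signature* $s$ of this cut run records:

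- the number $r$, and which of the segments is the window;
- the crossing sequences at the cuts, from left to right;
- the final contents of the window;
- the final state and the head's offset within the window, if the head ends there.

The signature does not record where the cuts are. Its *weight* $w(s)$ is the length of the window plus the total length of the crossing sequences.

For a signature $s$ that occurs, let $C_j(s)$ be the set of words that are read in the $j$-th segment in *every* cut run with signature $s$. We call these the *certified sets* of $s$.

**Lemma 13 (Words in the Window Are Certified).** In a cut run with signature $s$, every word read in the window belongs to $C_1(s)\cup\dots\cup C_r(s)$.

*Proof.* Suppose that $x$ is read in the window of $\rho$ but lies in no $C_j(s)$. For each $j$, choose a cut run with signature $s$ that does not read $x$ in its $j$-th segment. Paste these $r$ segments together. The resulting run $\rho'$ never reads $x$.

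Form $\rho''$ in the same way, but take the window from $\rho$. Then $\rho''$ reads $x$.

The two runs end with the same tape contents, since their windows have the same final contents and their other segments are identical. The parities of the crossing sequences determine the segment in which the head ends. If that segment is the window, $s$ determines the final state and head position. Otherwise they come from a segment common to both runs. So $\rho'$ and $\rho''$ end in the same configuration, contradicting Lemma 11. ∎

There are few signatures of small weight, so a random set is unlikely to contain a large certified set. Call a pair $(A,B)$ with $A\cup B=U$ *typical* if

1. $|A\cap B|\ge N/4$, and
2. every set $C_j(s)$ contained in $A$ or in $B$ has at most $8b\,w(s)$ elements.

**Lemma 14 (Most Pairs Are Typical).** If $N\ge128$, at least half of the $3^N$ pairs are typical.

### 4.3 An adversary that keeps the head moving

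Set
$$\kappa=32b,\qquad \ell=40\kappa^2,\qquad T=2\kappa\ell=80\kappa^3,\qquad R=N+\ell,$$
and assume for a contradiction that
$$N\ge 2^{15}\kappa^5=2^{40}b^5. \tag{1}$$

Given a typical pair $(A,B)$, divide the tape into three zones, each with a pool of words.

| Zone | Cells | Pool |
|---|---|---|
| left | $k<R$ | $A$ |
| middle | $R\le k<R+\ell$ | $A\cap B$ |
| right | $k\ge R+\ell$ | $B$ |

> **Presentation rule.** When the head scans cell $k$, present a word from its zone's pool that has not yet been read at any cell $k'$ with $|k-k'|<\ell$. If possible, choose such a word that has not yet been read anywhere in this zone. Break ties lexicographically.

As long as no cell has been scanned in more than $T$ rounds, fewer than $2\ell T=6400\kappa^5<N/4$ words are excluded. Every pool has at least $N/4$ words, so the rule can be applied.

**Lemma 15 (Bounded Visits).** For a typical pair, the rule defines an infinite run in which every cell is scanned in fewer than $T$ rounds. The set of words read at cells below $R$ is exactly $A$, and the set of words read at the remaining cells is exactly $B$.

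*Proof.* Suppose that some cell is scanned in $T$ rounds. Stop the run at the end of the first round in which this happens, and call that cell $k^*$. In the stopped run every cell has been scanned at most $T$ times, so $c_a\le 2T$ for every boundary $a$. For an interval $I$ of cells, let $t(I)$ be the number of rounds in which a cell of $I$ is scanned.

**A local inequality.** Let $I$ have at most $\ell$ cells, and take it as the window. Cut at its ends, omitting the left cut if $I$ starts at cell $0$. We may add one more cut that is not interior to $I$. We claim that if some cut $p$ satisfies $R\le p\le R+\ell$, then
$$t(I)\le\kappa\Big(|I|+\sum_{\text{cuts }a}c_a\Big). \tag{2}$$

Indeed, all words read to the left of $p$ lie in $A$, and all words read to its right lie in $B$. Each segment lies on one side of $p$. So each certified set of the signature $s$ is contained in $A$ or in $B$, and has at most $8b\,w(s)$ elements. By Lemma 13, at most $32b\,w(s)$ distinct words are read in $I$. The presentation rule never repeats a word within $I$, and (2) follows.

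**Finding light boundaries.** Call a boundary $a$ *light* if $c_a\le13\kappa^2$. Suppose that an interval $I$ has exactly $\ell$ cells and satisfies $t(I)\le\kappa(\ell+6T)$. Its $\ell-1$ interior boundaries are then crossed at most
$$t(I)\le\kappa\ell(1+12\kappa)\le13\kappa^2(\ell-1)$$
times in total. So one of them is light.

Apply (2) to the middle zone, cutting at its two ends. This gives a light boundary $p$ interior to the middle zone.

Now consider any interval of $\ell$ cells. Either $p$ is interior to it, or (2) applies with $p$ among the cuts and gives $t(I)\le\kappa(\ell+6T)$. In both cases the interval has a light interior boundary.

**Bounding the visits.** The light boundaries therefore divide the tape into intervals of fewer than $\ell$ cells. Let $I$ be the one containing $k^*$. The boundary $p$ is light, so it is not interior to $I$. Cut at the ends of $I$ and at $p$. All these cuts are light, so (2) gives
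$$T\le t(I)\le\kappa(\ell+39\kappa^2)=79\kappa^3<T .$$
This contradiction shows that the rule never gets stuck and that every cell is scanned fewer than $T$ times.

**Covering the pools.** It follows that the head tends to infinity and scans every cell.

For a cell $k<N$, every cell at distance less than $\ell$ lies in the left zone. So each round spent at such a cell presents a word that is new to the left zone, until $A$ is exhausted. There are at least $N$ such rounds, so all of $A$ is read in the left zone.

The same argument applies to the cells $k\ge R+2\ell$, and shows that all of $B$ is read in the right zone. The middle zone contributes only words of $B$. ∎

### 4.4 The reduction from unique disjointness

*Proof of Theorem 5.* Assume (1). For each typical pair $(A,B)$, let $\rho_{A,B}$ be the run from Lemma 15. Its input is a text for $A\cup B=U$, so its hypotheses eventually denote $U$.

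The crossing sequence of $\rho_{A,B}$ at boundary $R$ has length less than $2T$. There are fewer than $2^{2bT}$ such sequences. By Lemma 14, one of them is shared by at least
$$\frac{3^N}{2^{2bT+1}}>2^N$$
typical pairs. The inequality holds because $(3/2)^N>2^{N/2}$ and, by (1), $2bT+1=5\kappa^4+1\le N/2$.

By Lemma 9, two of these pairs, $(A,B)$ and $(A',B')$, satisfy $A\cup B'=U\setminus\{x\}$ for some $x$. Paste the left part of $\rho_{A,B}$ to the right part of $\rho_{A',B'}$ at boundary $R$. By Lemma 15, the input of the pasted run is a text for $U\setminus\{x\}$.

After its last crossing of boundary $R$, this run passes through the same states as $\rho_{A',B'}$. Its hypotheses therefore eventually denote $U$, which contradicts correctness.

Hence (1) fails, and every correct $b$-machine has $b>2^{n/5-8}$. Lemma 10 now gives $f(n)=\Omega(2^{n/5})$. ∎

## 5. Conclusion

An automatic learner may need memory quadratic in the length of its examples. A learner with one unbounded work tape may need an exponential budget where two tapes need only a linear one. Both bounds hold although the learner may take arbitrarily long to converge.

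We have not settled whether automatic learners with hypothesis-size memory can always be made iterative, a further question of Jain et al. (2012). Corollary 4 also does not extend to hypothesis-aware learners, for which an iterative learner needs no additional memory. It would be interesting to know whether some automatically learnable class needs more than quadratic memory, and to determine the optimal exponent in Theorem 5.

## Organization of the Appendix

- Appendix A reproduces the short proofs of three known lemmas.
- Appendix B proves the two remaining lemmas of Section 4.

## Appendix A. Standard Results

*Proof of Lemma 7.* Suppose that every finite sequence over $E$ has a continuation over $E$ that changes the hypothesis. Alternately append such a continuation and the next word in an enumeration of $E$. The result is a text for $E$ on which the hypothesis changes infinitely often. ∎

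*Proof of Lemma 9, following Kaibel and Weltge.* Call $\mathcal F$ *valid* if no union $A\cup B'$ formed from two of its pairs omits exactly one element. We show by induction on $N=|U|$ that a valid family has at most $2^N$ pairs. The case $N=0$ is clear.

Fix $x\in U$, and group the pairs by their restriction to $U\setminus\{x\}$. Within a group, $x$ lies in the first set only, in the second set only, or in both. The first two possibilities cannot both occur, since they would give a union that omits exactly $x$.

Let $\mathcal F_1$ be the set of restrictions of pairs with $x\in A$. Let $\mathcal F_2$ be the set of restrictions of pairs with $x\in B$. Both are valid on $U\setminus\{x\}$, because within either family every relevant union contained $x$.

A group with one member contributes to at least one of these families. A group with two members contains the pair with $x$ in both sets, so it contributes to both. Thus $|\mathcal F|\le|\mathcal F_1|+|\mathcal F_2|\le2^N$. ∎

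*Proof of Lemma 12.* Alternate the visits of $\rho$ to the left of $a$ with the visits of $\rho'$ to the right of $a'$, supplying the data that each visit originally read.

By induction, each visit starts in its original state, because the crossing sequences agree. It also finds its side of the tape as the earlier visits of its own run left it. Translating the right side is harmless, because all cells start blank and transitions do not depend on cell numbers. So each visit repeats its original rounds.

The last visit comes from $\rho$ if the crossing sequence has even length, and from $\rho'$ otherwise. ∎

## Appendix B. Deferred Proofs from Section 4

*Proof of Lemma 10.* Every finite sequence over $U$ begins a text for $U$, so the budget applies to all such sequences. Divide the work tape into pieces of $f(n)$ cells, numbered $0,1,2,\dots$, and add a dummy piece $-1$. A round that begins with the work head in piece $k$ touches only pieces $k-1$, $k$ and $k+1$.

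The $b$-machine keeps its head on cell $k$ and maintains the following invariant.

- Each cell $j<k$ stores piece $j-1$, and each cell $j>k$ stores piece $j+1$.
- The state stores piece $k$ and one of its two neighbours, and records which neighbour it is. Cell $k$ stores the other neighbour.
- The state also stores the learner's control state, its base tape with the hypothesis, and the offset of the work head within piece $k$.

Initially the state stores pieces $-1$ and $0$, and all cells are blank.

The state, the scanned cell and the datum determine the outcome of a round. If the work head ends in piece $k+1$, the machine writes piece $k-1$ into cell $k$, keeps pieces $k$ and $k+1$ in its state, and moves right. The case of piece $k-1$ is symmetric. Otherwise the machine updates the three pieces and stays in place. In each case the invariant is preserved. States and cells hold $O(f(n))$ bits. ∎

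*Proof of Lemma 14.* We first count the signatures of weight $w\ge1$. There are:

- six choices for $r$ and the designated segment;
- at most $w^3$ choices for the lengths of the crossing sequences, which determine the length of the window;
- at most $2^{bw}$ choices for the listed states and cell contents;
- at most $1+w2^b$ choices for the final state and head offset.

Since $b\ge8$ gives $12w^4\le2^{bw}$, the total is at most
$$12w^4\,2^{b(w+1)}\le2^{3bw}.$$

Now choose $(A,B)$ uniformly among the $3^N$ pairs. Independently, each word lies in $A$ only, in $B$ only, or in both, with probability $1/3$ each. The certified sets depend only on the machine.

A fixed set with more than $8bw$ elements is contained in $A$ with probability at most $(2/3)^{8bw}\le2^{-4bw}$, and likewise for $B$. Each signature has at most four certified sets. So the second condition of typicality fails with probability at most
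$$\sum_{w\ge1}8\cdot2^{3bw}\cdot2^{-4bw}\le\frac{8}{255}<\frac14 .$$

Finally, $|A\cap B|$ has mean $N/3$ and variance $2N/9$. By Chebyshev's inequality, the first condition fails with probability at most $32/N\le1/4$. So at least half of the pairs are typical. ∎
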